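\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The number of tiles of a hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
\noindent A ball of volume $v$ in a non-elementary hyperbolic group contains $2^{v-\Theta(v^{1/3})}$ sets that tile the group, and almost none of them can tile periodically. The same holds in every finitely generated acylindrically hyperbolic group, with $v^{1/3+o(1)}$ in place of $\Theta(v^{1/3})$.
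\end{abstract}

\section{Introduction}

A finite subset $S$ of a group $G$ is a \emph{tile} if for some $C\subseteq G$, called a \emph{tiling} by $S$,
\[
    G=\dot\bigcup_{c\in C}cS .
\]
The tiling is \emph{periodic} if $HC=C$ for a subgroup $H$ of finite index. We call a tile \emph{aperiodic} if none of its tilings is periodic.

Benjamini, Kozma and Tzalik \cite{BKT} proposed to find the shape of a typical tile by enumeration, and showed that $[n]^d$ contains $(3^{1/3})^{n^d+o(n^d)}$ tiles of $\Z^d$. Ghosal, Lim and Tzalik \cite{GLT} sharpened the upper bound to $n^{O_d(1)}3^{n^d/3}$, and proved that almost every tile of $\Z$ in $[n]$ tiles by a subgroup. Aperiodic tiles do not exist in $\Z$ or $\Z^2$ \cite{Newman,Bhattacharya}, and in higher dimension they were found only recently \cite{GT}. See \cite{CGGL} for aperiodic tiles in other groups.

The case of exponential growth is left open in \cite{BKT}, with the suggestion that the constant $3^{1/3}$ should change. What is known in negative curvature concerns the existence of tiles. Every finite connected subset of a free group is a tile \cite{AF}, which already shows that the constant is larger there. Every finite set is contained in a tile in hyperbolic groups, by a theorem of Akhmedov \cite{Akhmedov}, and in acylindrically hyperbolic groups, by a theorem of MacManus and Mineh \cite{MM}. The latter class includes the non-elementary hyperbolic and relatively hyperbolic groups, the mapping class groups of closed orientable surfaces of positive genus, and $\mathrm{Out}(F_k)$ for $k\ge2$ \cite{Osin}. In this paper we count the tiles of all finitely generated groups in this class, and describe the typical one.

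Throughout, $G$ is an infinite group with an arbitrary finite symmetric generating set, on which implied constants may depend. We write $|x|$ for the word length, $d(x,y)=|x^{-1}y|$, $B_n=\{x:|x|\le n\}$ and $v_n=|B_n|$. Let $t_n$ be the number of tiles of $G$ contained in $B_n$.

\begin{theorem}\label{thm:tiles}
If $G$ is a non-elementary hyperbolic group, then
\[
    t_n=2^{\,v_n-\Theta(v_n^{1/3})}.
\]
If $G$ is acylindrically hyperbolic, then $t_n=2^{\,v_n-v_n^{1/3+o(1)}}$. The upper bound $t_n\le 2^{\,v_n-\Omega(v_n^{1/3})}$ holds for every $G$.
\end{theorem}

So the constant is $2$, and hyperbolic groups have as many tiles as any group can have, up to a constant factor in the second-order term.

Tiles with a periodic tiling are far fewer. An \emph{invariant random tiling} is a random tiling $C$ such that $gC$ has the same law as $C$ for every $g\in G$. A uniformly chosen translate of a periodic tiling is an example. Let $p_n$ be the number of subsets of $B_n$ that admit an invariant random tiling.

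\begin{theorem}\label{thm:periodic}
For every $G$,
\[
    p_n\le 2^{\,v_n-\Omega(v_n/\log^3v_n)},
\]
and $\log^3$ can be replaced by $\log^2$ if $G$ is non-elementary hyperbolic. In a non-abelian free group with its standard generators, $p_n=2^{\,v_n-\Theta(v_n/\log^2v_n)}$, and the same estimate holds for the number of subsets of $B_n$ that tile by a subgroup.
\end{theorem}

These estimates show that a typical tile is aperiodic, and consists of a solid ball of radius about $n/3$ surrounded by noise.

\begin{corollary}\label{cor:typical}
Let $G$ be acylindrically hyperbolic, and let $\mathcal S$ be uniform among the tiles contained in $B_n$.
\begin{enumerate}
\item[(a)] With probability $1-\exp(-\Omega(v_n/n^3))$, the tile $\mathcal S$ has no invariant random tiling, and so is aperiodic.
\item[(b)] With probability tending to $1$, the largest $j$ with $B_j\subseteq\mathcal S$ is $n/3+o(n)$. If $G$ is hyperbolic, it is $n/3+O(1)$.
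\item[(c)] Fix $\varepsilon>0$ and let $r\le(2/3-\varepsilon)n$. For all but $o(v_n)$ points $x\in B_n$, the law of $\mathcal S\cap xB_r$ is within $o(1)$, in total variation, of the law of a uniform subset of $B_n\cap xB_r$.
\end{enumerate}
\end{corollary}

Part (c) settles, for these groups, the analogue of the conjecture of \cite{BKT} that a random tile of $\Z^d$ is locally Bernoulli with parameter $1/3$. Here the parameter is $1/2$.

Our lower bound builds on an idea of Akhmedov \cite{Akhmedov}, developed in \cite{MM}: an isolated point of a tile can be used to fill, one at a time, the holes left by other translates. In those papers the isolated point is added far outside the given set. We have to place such points inside $B_n$ while leaving almost all of $B_n$ unconstrained. The use of an unbalanced count to exclude periodic tilings of non-amenable spaces goes back at least to Block and Weinberger \cite{BW}; see also \cite{MargulisMozes}.

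\section{Proof of Theorem \ref{thm:tiles}}

The exponent $1/3$ comes from balancing two costs. Requiring a set to contain $B_m$ costs $v_m$ bits. If instead the set has a hole at distance $m$ from the identity, the translate of $B_n$ used to fill it overlaps $B_n$ in a ball of radius about $(n-m)/2$. Keeping the two tiles disjoint there costs about $v_{(n-m)/2}$ bits. The two costs agree at $m=n/3$.

\subsection{Lower bound}

In this subsection $G$ is acylindrically hyperbolic, $n$ is large, and $m=\lfloor n/3\rfloor$. We show that every subset of $B_n$ becomes a tile after it is modified on one fixed small set.

\begin{proposition}\label{prop:cube}
There are sets $U\subseteq B_n$ and $W\subseteq B_n\setminus(B_m\cup U)$ such that every $S$ with
\[
    B_m\cup U\subseteq S\subseteq B_n\setminus W
\]
is a tile, and $|B_m\cup U\cup W|\le v_n^{1/3+o(1)}$. If $G$ is hyperbolic, then $|B_m\cup U\cup W|=O(v_n^{1/3})$.
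\end{proposition}

This gives $t_n\ge2^{v_n-|B_m\cup U\cup W|}$, which is the lower bound in Theorem \ref{thm:tiles}.

We first recall the geometric input. The group $G$ is not virtually cyclic, and acts by isometries on a geodesic hyperbolic space $(X,d_X)$ with a loxodromic WPD element $\psi$ \cite[Theorem 1.2]{Osin}. Fix $o\in X$ and put $\rho(x,y)=d_X(xo,yo)$ for $x,y\in G$. \emph{Loxodromic} means that $j\mapsto\psi^jo$ is a quasi-geodesic. \emph{WPD} means that for every $R$ there is $N_0\ge1$ such that
\begin{equation}\label{eq:wpd}
    \{g\in G:\ \rho(1,g)\le R,\ \rho(\psi^{N_0},g\psi^{N_0})\le R\}\quad\text{is finite.}
\end{equation}
When $G$ is hyperbolic we take $X$ to be its Cayley graph, $o=1$, and $\psi$ any element of infinite order, so that $\rho=d$.

The element $\psi$ lies in a unique maximal virtually cyclic subgroup $E$ \cite[Lemma 6.5]{DGO}, which has infinite index. We call the cosets $gE$ \emph{axes}. For each axis $A$ choose a map $\pi_A:G\to A$ that sends every point to a $\rho$-nearest point of $A$, and is the identity on $A$. There is a constant $K$, independent of $A$ and of this choice, with the following properties.
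\begin{enumerate}
\item[(P1)] We have $\rho\le Kd$ on $G$, and $d\le K\rho+K$ on $A$.
\item[(P2)] If $\rho(\pi_Ax,\pi_Ay)\ge K$, then every geodesic from $xo$ to $yo$ passes within $K$ of $\pi_A(x)o$ and of $\pi_A(y)o$, and
\[
    \rho(x,y)\ge\rho(x,\pi_Ax)+\rho(\pi_Ax,\pi_Ay)+\rho(\pi_Ay,y)-K .
\]
\item[(P3)] For every axis $A'\ne A$, the set $\pi_A(A')$ has $d$-diameter at most $K$.
\end{enumerate}
Property (P1) holds because $\psi$ is loxodromic and $\langle\psi\rangle$ has finite index in $E$. Property (P2) is the standard estimate for projections to a quasiconvex set \cite[Chapter 10]{CDP}. Property (P3) is the bounded projection property of the axes of a WPD element (\cite[Sections 4.5 and 6.1]{DGO}, see also \cite{BBF}), combined with (P1). By (P1) and (P2), each $\pi_A$ is $O(1)$-Lipschitz for $d$, and we use this without further comment.

Finally, $G$ contains a non-abelian free subgroup \cite[Theorem 6.14]{DGO}, so it is non-amenable. Thus for some $\eta>0$,
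\begin{equation}\label{eq:expansion}
    |YB_1|\ge(1+\eta)|Y|\qquad\text{for all finite }Y\subseteq G.
\end{equation}

Call $\pi_A(1)$ the \emph{entry point} of $A$. Distinct axes are disjoint, so they have distinct entry points. Fix a well-ordering of the axes along which $\lfloor\rho(1,A)\rfloor$ is non-decreasing.

\begin{observation}\label{obs:order}
If $A'$ precedes $A$, then $d(\pi_A(y),\pi_A(1))=O(1)$ for every $y\in A'$.
\end{observation}

\begin{proof}
The entry point $y_0$ of $A'$ satisfies $\rho(1,y_0)<\rho(1,\pi_A(1))+1$. Hence (P2), applied to $1$ and $y_0$, forces $\rho(\pi_A(1),\pi_A(y_0))<K+1$. Now use (P1) and (P3).
\end{proof}

Next we give every point an axis of its own, by a marriage argument of the kind used in \cite{BW,Whyte}.

\begin{lemma}\label{lem:marriage}
There are a finite set $F\subseteq G$ and an injection $x\mapsto A_x$ from $G$ to the set of axes such that the entry point $a_x$ of $A_x$ lies in $xF$.
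\end{lemma}

\begin{proof}
Let $P$ be the set of entry points, and fix $g_0\notin E$. For every $x$, the axes $xE$ and $xg_0E$ are distinct. By Observation \ref{obs:order}, the later of the two has its entry point within $O(1)$ of $x$. So $G=PB_i$ for some $i$. Choose $j$ with $(1+\eta)^j\ge v_i$, and let $F=B_{i+j}$. For finite $Y$ we have $YB_j\subseteq(P\cap YF)B_i$, and so \eqref{eq:expansion} gives $|P\cap YF|\ge|Y|$. By Hall's theorem for families of finite sets, the sets $P\cap xF$, $x\in G$, have distinct representatives.
\end{proof}

We also need a version of (P2) for the word metric. It is a form of the known weak contraction of WPD elements \cite{Sisto,Choi,DingYang}, and we include a proof.

\begin{lemma}\label{lem:three}
There are positive integers $\xi(n)=o(n)$, bounded if $G$ is hyperbolic, such that the following holds for every axis $A$. If $d(x,y)\le n$ and $d(\pi_Ax,\pi_Ay)\ge\xi(n)$, then
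\[
    d(x,y)\ge d(x,\pi_Ax)+d(\pi_Ax,\pi_Ay)+d(\pi_Ay,y)-\xi(n).
\]
\end{lemma}

\begin{proof}
For hyperbolic $G$ this is (P2). In general, the displayed implication gets weaker as $\xi(n)$ grows, and is vacuous once $\xi(n)$ exceeds a constant multiple of $n$. Let $\xi(n)$ be the least positive integer for which it holds. We must show that $\xi(n)=o(n)$.

After a translation we may assume that $A=E$. We write $\pi$ for the translated nearest-point map; no constant below depends on which such map it is. Choose $h:G\to\Z$ with $d(\pi x,\psi^{h(x)})=O(1)$, so that $h$ is $O(1)$-Lipschitz. By (P2) and the Morse lemma there is an integer $R$ such that, whenever $h(y)\ge h(x)+R$, every geodesic from $xo$ to $yo$ passes within $R$ of $\psi^jo$ for all $h(x)\le j\le h(y)$. Let $N_0$ be given by \eqref{eq:wpd} for the constant $2R+2$, and let $N=\max(N_0,R)$. We claim that for every $\lambda$ there is $D(\lambda)$ such that
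\begin{equation}\label{eq:short}
    d(x,y)\le\lambda\ \text{ and }\ h(y)\ge h(x)+N\quad\Longrightarrow\quad d(x,\psi^{h(x)})\le D(\lambda).
\end{equation}
To see this, fix a geodesic from $o$ to $wo$ for each $w\in B_\lambda$, and let $\Gamma$ be a finite $1$-dense subset of their union. For $x,y$ as in \eqref{eq:short}, put $g=x^{-1}\psi^{h(x)}$. The geodesic from $o$ to $x^{-1}yo$ passes within $R$ of both $go$ and $g\psi^{N_0}o$, so each of these points is within $R+1$ of a point of $\Gamma$. If $g$ and $g'$ give the same two points of $\Gamma$, then $g^{-1}g'$ moves both $o$ and $\psi^{N_0}o$ by at most $2R+2$. Hence there are finitely many possibilities for $g$, which proves \eqref{eq:short}.

Now let $d(x,y)\le n$, and assume by symmetry that $h(x)\le h(y)$. We mark vertices on a word geodesic from $x$ to $y$. Start with $x_0=x$, and as long as $h(x_i)+N\le h(y)$, let $x_{i+1}$ be the first vertex after $x_i$ at which $h\ge h(x_i)+N$. Then $h(x_{i+1})-h(x_i)=O(1)$, and the last marked vertex $x_M$ has $|h(x_M)-h(y)|=O(1)$.

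Fix an integer $\lambda\ge1$ and put $\ell=\lceil n/\lambda\rceil$. If $d(\pi x,\pi y)$ is at least a suitable constant times $\ell$, then $M\ge2\ell$. In that case one of the first $\ell$ steps $(x_i,x_{i+1})$ has word length at most $\lambda$, and so does one of the last $\ell$ steps. Let $x'$ and $y'$ be the initial vertices of these two steps. By \eqref{eq:short}, both $d(x',\pi x)$ and $d(y',\pi y)$ are at most $D(\lambda)+O(\ell)$. Therefore
\begin{align*}
    d(x,y)&=d(x,x')+d(x',y')+d(y',y)\\
    &\ge d(x,\pi x)+d(\pi x,\pi y)+d(\pi y,y)-4D(\lambda)-O(\ell).
\end{align*}
The implied constants do not depend on $\lambda$. So $\limsup\xi(n)/n=O(1/\lambda)$, and we let $\lambda\to\infty$.
\end{proof}

We can now define $U$. Write $\xi=\xi(n)$. Fix elements $h_f$, $f\in F$, independent of $n$, such that the cosets $h_fE$ are distinct. Since $|\psi^k|$ tends to infinity with bounded increments, we can choose $k$ with $|\psi^k|\ge n-O(1)$ such that the elements
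\[
    u_f=h_f\psi^{-k}f^{-1},\qquad f\in F,
\]
all lie in $B_n$. Let $U=\{u_f:f\in F\}$. For $x\in G$ put $f(x)=x^{-1}a_x\in F$ and
\[
    c_x=xu_{f(x)}^{-1}=a_x\psi^kh_{f(x)}^{-1}.
\]
Then $c_x$ is within $O(1)$ of $A_x$, and $c_xS$ covers $x$ whenever $U\subseteq S$. Write $y\prec x$ if $A_y$ precedes $A_x$. This is a well-ordering of $G$.

Call $(s,s')\in B_n\times B_n$ a \emph{conflict} if there are $y\prec x$ with
\begin{equation}\label{eq:conflict}
    c_ys=c_xs',\qquad d(c_y,x)>m,\qquad s'\ne u_{f(x)}.
\end{equation}
The main step is to show that a small set of points, none of them in $B_m\cup U$, meets every conflict.

\begin{lemma}\label{lem:conflict}
Let $(s,s')$ be a conflict.
\begin{enumerate}
\item[(i)] We have $s'\notin U$, and $s'\in h_fgB_\tau$ for some $f\in F$, $g\in E$ and integer $\tau$ with
\[
    0\le\tau\le\min\{n-|g|,\,|g|-m\}+O(\xi).
\]
\item[(ii)] If $s'\in B_m$, then $s\notin B_m\cup U$, and $s\in B_{m+O(\xi)}\,\psi^kg\,B_{O(\xi)}$ for some $g\in E$ with $|g|=m+O(\xi)$.
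\end{enumerate}
\end{lemma}

\begin{proof}
Take $y\prec x$ as in \eqref{eq:conflict}. Write $A=A_x$, $f=f(x)$, $a=a_x$ and $b=a\psi^k=c_xh_f\in A$. Let $w=c_ys=c_xs'$ and $z=\pi_A(w)$, and set
\[
    \alpha=d(a,z),\qquad\beta=d(b,z),\qquad\tau=d(z,w),\qquad\Delta=d(c_y,a).
\]
The point $\pi_A(c_x)$ is within $O(1)$ of $b$. By Observation \ref{obs:order}, the point $\pi_A(c_y)$ is within $O(1)$ of $a$. By \eqref{eq:conflict} and the choice of $k$,
\begin{equation}\label{eq:basic}
    \Delta\ge m-O(1),\qquad \alpha+\beta\ge n-O(1).
\end{equation}
We claim that
\begin{align}
    \Delta+\alpha+\tau&\le|s|+O(\xi),\label{eq:old}\\
    \beta+\tau&\le|s'|+O(\xi).\label{eq:new}
\end{align}
Lemma \ref{lem:three}, applied to $c_y$ and $w$, gives \eqref{eq:old} unless $\alpha\le\xi+O(1)$. Applied to $c_x$ and $w$, it gives \eqref{eq:new} unless $\beta\le\xi+O(1)$. If $\beta\le\xi+O(1)$, then $\alpha\ge n-O(\xi)$, so \eqref{eq:old} holds and yields $|s|\ge m+n-O(\xi)>n$. This is impossible, so \eqref{eq:new} always holds. If $\alpha\le\xi+O(1)$, then \eqref{eq:basic} and \eqref{eq:new} give $\tau=O(\xi)$, and \eqref{eq:old} follows from the triangle inequality $\Delta\le|s|+\tau+\alpha$. This proves the claim.

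Eliminating $\alpha$ between \eqref{eq:basic} and \eqref{eq:old} gives
\begin{equation}\label{eq:combined}
    \Delta+\tau+(n-|s|)\le\beta+O(\xi).
\end{equation}
Put $g=b^{-1}z\in E$. Then $|g|=\beta$, $|z^{-1}w|=\tau$, and
\begin{equation}\label{eq:factor}
    s'=h_f\,g\,(z^{-1}w),\qquad s=(c_y^{-1}a)\,\psi^k\,g\,(z^{-1}w).
\end{equation}

For (i), \eqref{eq:new} gives $\tau\le n-\beta+O(\xi)$, and \eqref{eq:combined} gives $\tau\le\beta-m+O(\xi)$. In particular $\beta\ge m-O(\xi)$. Suppose that $s'=u_{f'}$, where necessarily $f'\ne f$. Then $c_x$ and $w$ are both within $O(1)$ of the axis $c_xh_{f'}E$, which differs from $A=c_xh_fE$. So $\beta=O(1)$ by (P3), a contradiction.

For (ii), \eqref{eq:new} now gives $\beta+\tau\le m+O(\xi)$, so $\beta=m+O(\xi)$. Adding \eqref{eq:combined}, we get
\[
    \Delta+2\tau+(n-|s|)\le m+O(\xi).
\]
Since $\Delta\ge m-O(1)$, it follows that $\Delta=m+O(\xi)$, $\tau=O(\xi)$ and $|s|\ge n-O(\xi)>m$. In view of \eqref{eq:factor}, it remains to exclude $s=u_{f'}$ with $f'\in F$. In that case $c_y$ and $w$ are both within $O(1)$ of the axis $A'=c_yh_{f'}E$. If $A'=A$, then $\Delta=O(1)$. If $A'\ne A$, then $\alpha=O(1)$ by (P3), so $\alpha+\beta\le m+O(\xi)$. Both contradict \eqref{eq:basic}.
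\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cube}]
For every conflict $(s,s')$, put $s'$ into $W$ if $s'\notin B_m$, and put $s$ into $W$ otherwise. By Lemma \ref{lem:conflict}, $W$ is disjoint from $B_m\cup U$.

Let $B_m\cup U\subseteq S\subseteq B_n\setminus W$. Go through the points $x\in G$ in the order $\prec$, by transfinite recursion, and place the translate $c_xS$ if $x$ is not covered by the translates placed earlier. In the end every point is covered. Suppose that $c_yS$ and $c_xS$ were both placed, where $y\prec x$, and that $c_ys=c_xs'$ with $s,s'\in S$. We know that $x\notin c_yS$. This gives $d(c_y,x)>m$, because $B_m\subseteq S$. It also gives $s'\ne u_{f(x)}$, because $c_xu_{f(x)}=x$. So $(s,s')$ is a conflict, and one of $s,s'$ lies in $W$, a contradiction. Hence $S$ is a tile.

To bound $|W|$, let $\sigma$ be the maximum, over $j\le2n$, of the number of elements of $E$ of word length $j$. Since $\psi$ is loxodromic, $\sigma=O(n)$. If $G$ is hyperbolic, then $E$ lies within bounded distance of a bi-infinite geodesic of the Cayley graph, so $\sigma=O(1)$. The radius allowed in Lemma \ref{lem:conflict}(i) is at most $(n-m)/2+O(\xi)=m+O(\xi)$, and takes each value for at most two values of $|g|$. Also $\sum_{j\le r}v_j=O(v_r)$ by \eqref{eq:expansion}. Using $v_{i+j}\le v_iv_j$, the two parts of the lemma give
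\[
    |W|\le O(\sigma)\,v_{m+O(\xi)}+O(\sigma\xi)\,v_{m+O(\xi)}\,v_{O(\xi)}\le\sigma\,2^{O(\xi)}\,v_m .
\]
By submultiplicativity and \eqref{eq:expansion}, $v_n=\exp(\omega n+o(n))$ for some $\omega>0$. Hence $v_m+|U|+|W|\le v_n^{1/3+o(1)}$. If $G$ is hyperbolic, then $\sigma$ and $\xi$ are bounded, and $v_n=\Theta(\exp(\omega n))$ by Coornaert's theorem \cite{Coornaert}. The bound then becomes $O(v_n^{1/3})$.
\end{proof}

\subsection{Upper bound}\label{sec:upper}

Now $G$ is arbitrary. Fix an integer $0\le r\le n/2$, and call the points of $B_{n-r}$ \emph{inner}. Given $S\subseteq B_n$, say that two distinct inner points $y,y'$ form a \emph{fitting pair} if there is no $z\in B_r$ for which $yz$ and $y'z$ both lie in $S$. Every deep hole of a tile produces such a pair.

\begin{observation}\label{obs:fit}
Let $C$ be a tiling by $S\subseteq B_n$, let $c\in C$, and let $x\in B_{n-2r}\setminus S$. Write $cx=c's$ with $c'\in C$ and $s\in S$. Then $xb,sb$ is a fitting pair for some $b\in B_r$.
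\end{observation}

\begin{proof}
Let $sb$ be the point reached after $\min\{r,|s|\}$ steps along a geodesic from $s$ to $1$. Then $xb$ and $sb$ are inner. As $x\notin S$, they are distinct and $c\ne c'$. If $xbz$ and $sbz$ were both in $S$, the point $cxbz=c'sbz$ would lie in $cS\cap c'S$.
\end{proof}

Let $\mathbb P$ denote probability with respect to a uniformly random \emph{subset} $S$ of $B_n$. For distinct inner points $y,y'$ and any $Z\subseteq B_r$,
\begin{equation}\label{eq:fitprob}
    \mathbb P\big(\text{no }z\in Z\text{ has }yz,y'z\in S\big)\le(3/4)^{|Z|/3}.
\end{equation}
Indeed, each of the two-point sets $\{yz,y'z\}$, indexed by $z\in Z$, meets at most two others, so at least $|Z|/3$ of them are pairwise disjoint. Observation \ref{obs:fit} and a union bound over $y,y'$ now give
\begin{equation}\label{eq:hole}
    \mathbb P\big(S\text{ is a tile and }B_{n-2r}\not\subseteq S\big)\le v_n^2\,(3/4)^{v_r/3}.
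\end{equation}
Take $r=\lfloor n/3\rfloor$. Then $n-2r\ge r$ and $v_n\le v_2v_r^3$, so
\[
    2^{-v_n}t_n\le2^{-v_r}+v_n^2\,(3/4)^{v_r/3}\le2^{-\Omega(v_n^{1/3})}.
\]
This completes the proof of Theorem \ref{thm:tiles}.

\section{Proof of Theorem \ref{thm:periodic}}

\subsection{Lower bound}

Let $G$ be free, so that its Cayley graph is a $(q+1)$-regular tree with $q\ge3$. A \emph{letter} is a basis element or its inverse. We cut most of $B_n$ into small blocks, and glue the blocks in pairs to obtain the coset space of a subgroup.

For a letter $a$ and $j\ge0$, let $P_j(a)$ be the set of vertices within distance $j/2$ of the midpoint of the segment $[1,a^j]$. Then $|P_j(a)|=\Theta(q^{j/2})$ and $P_j(a)=a^jP_j(a^{-1})$. Every element of $P_j(a)$ other than $1$ begins with $a$ and has length at most $j$. Let $L$ be the largest integer such that $|P_j(a)|\le\frac12\log_2v_n$ for all $j\le L$. Then $q^L=\Theta(\log^2v_n)$, so $L<n$ for large $n$, and
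\[
    v_{n-L-1}=O(v_n/\log^2v_n).
\]

For $j=L,L-1,\dots,0$ in turn, let every $x$ of length $n-j$ that is not yet in a block start a new block $xP_j(a)$, where $a$ is the last letter of $x$. We say that this block has \emph{type} $(j,a)$. It is a connected subset of $B_n$ all of whose elements have $x$ as a prefix. It meets no other block started at the same stage. It also meets no earlier block, since by connectedness that block would contain $x$. So the blocks partition $B_n\setminus B_{n-L-1}$. The construction commutes with the automorphism that inverts each basis element. Hence the types $(j,a)$ and $(j,a^{-1})$ occur equally often.

Match the blocks of type $(j,a)$ with those of type $(j,a^{-1})$ in any way, for every $j$ and every basis element $a$. Consider a matched pair $xP_j(a)$, $x'P_j(a^{-1})$. The word $g=xa^j(x')^{-1}$ is reduced and has length $2n-j$, and $[1,g]$ has the same midpoint as $[x,xa^j]$. Therefore
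\begin{equation}\label{eq:lens}
    xP_j(a)=B_n\cap gB_n,\qquad x'P_j(a^{-1})=g^{-1}B_n\cap B_n .
\end{equation}
Declare $z\sim gz$ for all $z\in x'P_j(a^{-1})$. Doing so for all matched pairs defines an equivalence relation on $B_n$. Its classes are single points inside $B_{n-L-1}$, and pairs outside it.

By \eqref{eq:lens}, if $z\sim z'$ and $b$ is a letter with $zb,z'b\in B_n$, then $zb\sim z'b$. So right multiplication by a basis element induces a well-defined injective partial map on the finite set $B_n/{\sim}$. Following M.~Hall \cite{Hall}, extend each of these maps to a permutation. This defines a right action of $G$ on $B_n/{\sim}$ with $[1]z=[z]$ for all $z\in B_n$. Let $H$ be the stabilizer of $[1]$, a subgroup of finite index. A set $S\subseteq B_n$ with exactly one point in each class has exactly one point in each right coset of $H$. Thus $H$ is a tiling by $S$.

It remains to count the sets $S$ that arise from some matching. For a basis element $a$, label a block $xP_j(a)$ by $\{w\in P_j(a):xw\in S\}$, and a block $x'P_j(a^{-1})$ by $\{w\in P_j(a):x'a^{-j}w\notin S\}$. A suitable matching exists if $B_{n-L-1}\subseteq S$ and, for all $j$ and $a$, the types $(j,a)$ and $(j,a^{-1})$ carry the same multiset of labels.

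Under $\mathbb P$ these two multisets are independent and identically distributed. There are at most $\sqrt{v_n}$ possible labels, so each multiset has at most $M=(v_n+1)^{\sqrt{v_n}}$ possible values. By the Cauchy--Schwarz inequality they coincide with probability at least $1/M$. The conditions involve disjoint parts of $B_n$, so
\[
    \mathbb P(S\text{ tiles by a subgroup of finite index})\ge2^{-v_{n-L-1}}M^{-O(L)}=2^{-O(v_n/\log^2v_n)} .
\]

\subsection{Upper bound}

Let $G$ be arbitrary, and use the terminology of Section \ref{sec:upper} with $r$ the least integer such that $v_r\ge96\log v_n$, where $\log$ is the natural logarithm. Then $v_r=O(\log v_n)$. For large $n$ we have $v_{2r}\le v_r^2<v_n$, so $2r\le n$, and
\begin{equation}\label{eq:deep}
    v_{n-2r}\ge v_n/v_r^2=\Omega(v_n/\log^2v_n).
\end{equation}
The tiles of Proposition \ref{prop:cube} fill all their holes with a bounded number of their points. We show that this imbalance is impossible in an invariant random tiling, so that many separate coincidences are needed.

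Call an inner point $y$ \emph{thin} if $|S\cap yB_r|<v_r/4$. A \emph{defect} of $S$ is a thin point $y$ or a fitting pair $y,y'$. Its \emph{support} is $yB_r$ or $yB_r\cup y'B_r$ respectively. For a finite set $Y$, call a point $y\in G$ \emph{$Y$-heavy} if $|Y\cap yB_r|>v_r/4$, and let $Y^+$ be the union of the balls $yB_r$ over all $Y$-heavy $y$.

\begin{lemma}\label{lem:transport}
Suppose that $S\subseteq B_n$ admits an invariant random tiling, and that every defect of $S$ contains a $Y$-heavy point. Then $|B_{n-2r}\setminus S|\le5|Y^+|$.
\end{lemma}

\begin{proof}
Let $D=B_{n-2r}\setminus(S\cup Y^+)$, and let $C$ be any tiling by $S$. For $c\in C$ and $x\in D$, take $c'$, $s$ and $b$ from Observation \ref{obs:fit}. The point $xb$ is not heavy, because $x\notin Y^+$. So $sb$ is heavy, and $s\in Y^+$. This proves that $CD\subseteq CY^+$.

Points of $D$ are not heavy, so they are not thin. Hence, if $1\in cD$, then $cS$ occupies at least a quarter of $B_r$, and this can happen for at most four $c\in C$. If it happens at all, then $1\in CY^+$. Therefore
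\[
    |C\cap D^{-1}|\le4\,|C\cap(Y^+)^{-1}| .
\]
For an invariant random tiling, the probability that $g\in C$ is positive and does not depend on $g$. Taking expectations gives $|D|\le4|Y^+|$.
\end{proof}

\begin{lemma}\label{lem:heavy}
Every finite $Y$ satisfies $|Y^+|\le\kappa|Y|$ with $\kappa=4v_r$. If $G$ is non-elementary hyperbolic and $n$ is large, one may take $\kappa=O(1)$.
\end{lemma}

\begin{proof}
Since $\sum_y|Y\cap yB_r|=v_r|Y|$, there are at most $4|Y|$ heavy points. This gives the first claim.

For the second, choose an integer $\delta$ such that geodesic triangles are $\delta$-thin, and write $(1|z)_y=\frac12(|y|+d(y,z)-|z|)$. By \eqref{eq:expansion} there is an integer $T>\delta$ with $v_{j-T+\delta}\le v_j/16$ for all $j\ge T$. For large $n$ we have $r\ge T$. Say that $z\in yB_r$ is \emph{ahead of} $y$ if $d(y,z)>r-T$ and $(1|z)_y<T$.

A point $z\in yB_r$ with $(1|z)_y\ge T$ is within $r-T+\delta$ of the vertex at distance $T$ from $y$ on a fixed geodesic from $y$ to $1$. So at most $2v_{r-T+\delta}\le v_r/8$ points of $yB_r$ fail to be ahead of $y$, and a heavy point has more than $v_r/8$ points of $Y$ ahead of it. On the other hand, fix $z$ and a geodesic from $z$ to $1$. If $z$ is ahead of $y$, then $y$ is within $T+\delta$ of the point of this geodesic at distance $d(y,z)-(1|z)_y\in(r-2T,r]$ from $z$. So $z$ is ahead of only $O(1)$ points. Double counting shows that there are $O(|Y|/v_r)$ heavy points.
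\end{proof}

Call a sequence of defects \emph{separated} if no term contains a point that is heavy for the union of the supports of the earlier terms. We bound the probability that $S$ has a separated sequence of length
\[
    N=\left\lceil\frac{v_{n-2r}}{40\kappa v_r}\right\rceil .
\]
There are at most $v_n^{2N}$ sequences of $N$ inner points and pairs of inner points that satisfy the separation condition. Fix one of them and one of its terms, let $Y$ be the union of the earlier supports, and condition on $S\cap Y$. This determines whether the earlier terms are defects.

If the term is a point $y$, then $yB_r\setminus Y$ has at least $3v_r/4$ points, and $y$ can be thin only if fewer than a third of them lie in $S$. By Hoeffding's inequality this has probability at most $\exp(-v_r/24)$. If the term is a pair $y,y'$, then $Z=\{z\in B_r:yz,y'z\notin Y\}$ has at least $v_r/2$ points. By \eqref{eq:fitprob}, the pair is fitting with probability at most $(3/4)^{v_r/6}\le\exp(-v_r/24)$. Hence a separated sequence of $N$ defects exists with probability at most
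\[
    \big(v_n^2\exp(-v_r/24)\big)^N\le\exp(-Nv_r/48)\le\exp\!\big(-v_{n-2r}/(1920\kappa)\big).
\]

Suppose that $S$ has no such sequence. Take a separated sequence of defects of maximal length, and let $Y$ be the union of its supports. Then $|Y|\le2(N-1)v_r$, and every defect contains a $Y$-heavy point. If $S$ admits an invariant random tiling, Lemmas \ref{lem:transport} and \ref{lem:heavy} give
\[
    |B_{n-2r}\setminus S|\le10\kappa(N-1)v_r\le v_{n-2r}/4 .
\]
By Hoeffding's inequality, this has probability at most $\exp(-v_{n-2r}/8)$. Altogether, using \eqref{eq:deep},
\[
    2^{-v_n}p_n\le\exp\!\big(-v_{n-2r}/(1920\kappa)\big)+\exp(-v_{n-2r}/8)\le\exp\!\left(-\Omega\Big(\frac{v_n}{\kappa\log^2v_n}\Big)\right).
\]
We have $\kappa=O(\log v_n)$ in general, and $\kappa=O(1)$ in the hyperbolic case. This completes the proof of Theorem \ref{thm:periodic}.

\section{Proof of Corollary \ref{cor:typical}}

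Put $\theta_n=v_n-\log_2t_n$. By Theorem \ref{thm:tiles}, $\theta_n=v_n^{1/3+o(1)}$, and $\theta_n=O(v_n^{1/3})$ if $G$ is hyperbolic. Recall that $v_n=\exp(\omega n+o(n))$ with $\omega>0$. Part (a) follows from Theorem \ref{thm:periodic}, because $p_n/t_n\le2^{\theta_n-\Omega(v_n/n^3)}$.

For (b), let $r\le n/2$. The probability that $B_r\subseteq\mathcal S$ is at most $2^{\theta_n-v_r}$. By \eqref{eq:hole}, the probability that $B_{n-2r}\not\subseteq\mathcal S$ is at most $2^{\theta_n}v_n^2(3/4)^{v_r/3}$. Both bounds tend to $0$ for $r=\lceil(1/3+\varepsilon)n\rceil$, for any fixed $0<\varepsilon<1/6$. If $G$ is hyperbolic, both tend to $0$ already when $r-\lfloor n/3\rfloor$ is a large enough constant. Outside these two events, the radius in (b) lies between $n-2r$ and $r$.

For (c), let $V_x=B_n\cap xB_r$ for $x\in G$. Each point of $B_n$ lies in exactly $v_r$ of these sets. Writing $\mathrm H$ for entropy in bits, Shearer's inequality gives $v_r\mathrm H(\mathcal S)\le\sum_x\mathrm H(\mathcal S\cap V_x)$. Since $\mathrm H(\mathcal S)=v_n-\theta_n$,
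\[
    \sum_{x\in G}\big(|V_x|-\mathrm H(\mathcal S\cap V_x)\big)\le v_r\theta_n\le v_n^{1-\varepsilon+o(1)} .
\]
Each summand is the relative entropy of the law of $\mathcal S\cap V_x$ with respect to the uniform law, and is non-negative. So it is $o(1)$ for all but $o(v_n)$ points $x\in B_n$, and Pinsker's inequality finishes the proof.

\section{Concluding remarks}

The tilings by a given tile form a compact $G$-invariant subset of $\{0,1\}^G$. If $G$ is amenable, every tile therefore has an invariant random tiling, and $t_n=p_n$. By Theorem \ref{thm:periodic}, the deficit $\theta_n$ is then at least of order $v_n/\log^3v_n$, whatever the growth of $G$. So exponential growth alone does not imply the estimate of Theorem \ref{thm:tiles}.

The following problems remain open.

\begin{conjecture}
For $G=\mathrm{SL}_3(\Z)$ with any finite generating set, $t_n=2^{(1-o(1))v_n}$, and almost every tile contained in $B_n$ is aperiodic.
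\end{conjecture}

\begin{question}
Is $\theta_n=O(v_n^{1/3})$ in every finitely generated acylindrically hyperbolic group? In a free group, does $\theta_n/v_n^{1/3}$ converge along each residue class of $n$ modulo $3$?
\end{question}

\begin{question}
Does the bound $t_n\le(3^{1/3})^{v_n+o(v_n)}$ hold in every group of subexponential growth? What is the right constant for the lamplighter group?
\end{question}

\end{document}
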